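\documentclass{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{rec}[subsubsection]{Recollections}
\newtheorem{obs}[subsubsection]{Observation}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
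\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathscr T}
\newcommand{\sS}{\mathscr S}
\newcommand{\E}{\mathscr E}
\newcommand{\sph}{\mathbb S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\uSp}{\underline{\mathrm{Sp}}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\uExc}{\underline{\mathrm{Exc}}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Epi}{\mathrm{Epi}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Mack}{\mathrm{Mack}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Prst}{\mathrm{Pr}^L_{\mathrm{st}}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\ce}{\mathrm{cr}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\sus}{\Sigma^{\infty}_+}
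\newcommand{\orb}[1]{\langle #1\rangle}

\title{On the universality of equivariant multiexcisive functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the polynomial functors out of genuine equivariant spectra, together with their Day convolution. For a finite group $G$, reduced $d$--excisive functors from compact $G$--spectra to spectra are symmetric monoidally equivalent to spectral Mackey functors on the category of nonempty $G$--sets with at most $d$ orbits and surjections. We prove this with any orbital $\infty$--category in place of the orbit category, and as an equivalence of parametrised categories. Over an atomic base this gives a universal property. The case of the trivial group is the main theorem of Barthel--Hilman--Konovalov.

The method is to compare both sides with polynomial functors on a category of spans. As applications, we classify the excisive functors on perfect modules over an arbitrary ring spectrum, and we show that $d$--excisive functors on $G$--spectra are obtained from a presheaf category by inverting a single sphere.
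\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial functor can often be rebuilt from its cross--effects once one remembers enough maps between them. For functors on finitely generated free abelian groups, Baues--Dreckmann--Franjou--Pirashvili \cite{BDFP} showed that the structure required in degree $d$ is that of a Mackey functor on the category $\Epi_d$ of nonempty sets with at most $d$ elements and surjections. In Goodwillie's calculus \cite{Goo}, the corresponding object is the category $\Exc_d$ of reduced $d$--excisive functors from finite spectra to spectra. Arone--Ching \cite{AC15,AC16} described it by means of derivatives, and Glasman \cite{Gla} identified it with the category $\Mack(\Epi_d;\Sp)$ of spectral Mackey functors.

The strongest result in this direction that we know of is due to Barthel--Hilman--Konovalov \cite{BHK}. They extend $\Exc_d$ to an $\Epi_d$--parametrised category $\uExc_d^{\lrcorner}$ of multivariable functors and prove that it is the initial presentably symmetric monoidal $\Epi_d$--stable category. In particular, they obtain a symmetric monoidal equivalence $\Exc_d\simeq\Mack(\Epi_d;\Sp)$. They construct their parametrised category for every small stable source, but they identify it only when the source is $\Sp^\omega$.

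The purpose of this paper is to show that their theorem is the first case of a closure property: excisive functors on a category of spectral Mackey functors again form a category of spectral Mackey functors. Let $\T$ be a small category which is \emph{orbital}, meaning that its finite coproduct completion $\Fin_\T$ has pullbacks, and put $\Sp_\T=\Mack(\T;\Sp)$. Let $\Epi_d(\T)$ be the category of nonempty coproducts of at most $d$ objects of $\T$ and those maps which hit every summand.

\begin{mainthm}
Let $\T$ be an orbital category and $d\geq1$. Then $\Epi_d(\T)$ is orbital, and cross--effects define an equivalence
\[
\Exc_d(\Sp_\T^\omega,\Sp)\simeq\Mack(\Epi_d(\T);\Sp).
\]
If $\T$ has a final object, this equivalence is symmetric monoidal for the Day convolutions, and it extends to an equivalence $\uExc_d(\T)\simeq\uSp_{\Epi_d(\T)}$ of symmetric monoidal $\Epi_d(\T)$--parametrised categories, where $\uExc_d(\T)$ consists of multiexcisive functors. If $\T$ is moreover atomic, then $\uExc_d(\T)$ is the initial presentably symmetric monoidal $\Epi_d(\T)$--stable category.
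\end{mainthm}

Here is what the theorem says for some choices of $\T$.
\begin{itemize}
\item (The point) We show that $\uExc_d(\ast)\simeq\uExc_d^{\lrcorner}$, so that $\T=\ast$ gives the main theorem of \cite{BHK}. Our proof does not use that theorem.
\item (Finite groups) For the orbit category $\mathcal O_G$ of a finite group, $\Sp_\T$ is the category $\Sp_G$ of genuine $G$--spectra \cite{GM,Nar}. Thus $d$--excisive functors on compact $G$--spectra are Mackey functors on the category $\Epi_d(G)$ of nonempty $G$--sets with at most $d$ orbits and surjections. The two columns of the dictionary between equivariant homotopy theory and calculus in \cite{ABHS,BHK} become the cases $d=1$ and $G=1$ of one theory.
\item (Infinite bases) No finiteness is asked of $\T$. It may be the category of finite orbits of a profinite group, or any space $X$, in which case $\Sp_\T$ consists of the spectra parametrised over $X$. The recognition principle \cite[Thm.~4.3.3]{BHK} requires finitely many objects and morphisms, and so does not reach these examples.
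\item (Iteration) All the hypotheses pass from $\T$ to $\Epi_d(\T)$. For instance, $d$--excisive functors on compact $e$--excisive functors are Mackey functors on $\Epi_d(\Epi_e)$.
\end{itemize}

\noindent\textbf{Outline of approach.} In \cite{BHK}, the comparison functor comes from the universal property of parametrised spectra, and it is analysed by induction over geometric fixed points. We instead work with a zigzag of symmetric monoidal functors between small categories,
\[
\Sp_\T^\omega\longleftarrow\Span(\Fin_\T)\longrightarrow\Span(\Fin_{\Epi_d(\T)}).
\]
Restriction along either leg turns out to be an equivalence onto the reduced functors of degree at most $d$ on the middle term. Since the zigzag is natural in the slices of $\T$, the multiplicative and parametrised statements follow.

\medskip
\noindent\textbf{Polynomial functors on spans.} The right leg is induced by the functor $\Pow_d$ which sends $X\in\Fin_\T$ to the formal coproduct of its nonempty summands with at most $d$ orbits. We write $\Poly_d$ for reduced functors with vanishing $(d+1)$--st cross--effect, and $\Poly_\infty$ for all reduced functors.

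\begin{alphThm}[Theorem~\ref{thm:spans}]\label{A}
Let $\T$ be orbital, $1\leq d\leq\infty$, and $\D$ an idempotent complete additive category. Restriction along $\Span(\Pow_d)$ is an equivalence
\[
\Mack(\Epi_d(\T);\D)\simeq\Poly_d(\Span(\Fin_\T),\D).
\]
\end{alphThm}

For $\T=\ast$, the power set functor and this result are due to Glasman \cite[\S\S2--3]{Gla}, following \cite{BDFP}, and we have taken the idea from him. Related equivalences of Dold--Kan type appear in \cite{Pir,HPV,LS}. Our proof observes that the relevant mapping spectra on the two sides are suspension spectra of the same space, and that the comparison map is unitriangular. It also allows restricted classes of backward maps, which extends the first assertion of the Main Theorem to global spectra and to spectral presheaves (Corollary~\ref{cor:pairs}). The left leg is handled by the next result.

\begin{alphThm}[Theorem~\ref{thm:extension}]\label{B}
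Let $\A$ be a small semiadditive category and $\D$ a presentable stable category. Restriction is an equivalence
\[
\Exc_d(\Fun^\times(\A\op,\Sp)^\omega,\D)\simeq\Poly_d(\A,\D).
\]
\end{alphThm}

For additive $\A$ this is \cite[Thm.~2.19]{BGMN}, which rests on an observation of Brantner, cf.~\cite{BM}, and for spans of finite sets it is in \cite{Gla}. Span categories are not additive, so we give a proof which covers both cases.

\medskip
\noindent\textbf{Parametrised categories and the main theorem.} For $U=u_1\sqcup\dots\sqcup u_r$ in $\Epi_d(\T)$, we let $\uExc_d(\T)(U)$ consist of the functors
\[
\Sp^\omega_{\T_{/u_1}}\times\dots\times\Sp^\omega_{\T_{/u_r}}\longrightarrow\Sp
\]
which are reduced in each variable separately and $d$--excisive in all the variables jointly. For $\T=\ast$ these are exactly the subdiagonal functors of \cite{BHK}, see Proposition~\ref{prop:subdiagonal}.

\begin{alphThm}[Theorem~\ref{thm:main}]\label{C}
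For every orbital category $\T$ there is a canonical equivalence $\uExc_d(\T)\simeq\uSp_{\Epi_d(\T)}$ of symmetric monoidal $\Epi_d(\T)$--categories.
\end{alphThm}

\noindent\textbf{Two applications.} Both applications go beyond \cite{BHK} even when $\T=\ast$. The first enlarges the class of sources further. When $\T$ has a final object, $\Pow_d$ extends to a symmetric monoidal $d$--excisive functor $N_d\colon\Sp_\T\to\Sp_{\Epi_d(\T)}$, which we call the \emph{norm}.

\begin{alphThm}[Theorem~\ref{thm:rings}]\label{D}
Let $\T$ be orbital with a final object and let $R$ be an associative algebra in $\Sp_\T$. There is an equivalence
\[
\Exc_d(\LMod_R(\Sp_\T)^\omega,\Sp)\simeq\RMod_{N_dR}\big(\Mack(\Epi_d(\T);\Sp)\big),
\]
which is symmetric monoidal if $R$ is commutative.
\end{alphThm}

By Morita theory, the case $\T=\ast$ covers every small idempotent complete stable category with a thick generator. For $\T=\ast$ and $d=2$, the description of quadratic functors as modules over a norm is due to Calm\`es et al.\ \cite[\S3.2]{CDH}. A norm for $\T=\ast$ and all $d$ is anticipated in the introduction of \cite{Gla}. McCarthy \cite{McC} has an earlier description of a different kind, in which the sum of all the cross--effects is a module over a single ring.

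The second application gives the category of excisive functors a universal property in which no parametrised categories appear. For a finite group $G$, let $S^{\mathrm{perm}}$ be the presheaf on $\Epi_d(G)$ sending $U$ to the one--point compactification of $\mathbb R^U$.

\begin{alphThm}[Theorem~\ref{thm:sphere}]\label{E}
There is an equivalence of presentably symmetric monoidal categories
\[
\Exc_d(\Sp_G^\omega,\Sp)\simeq\Fun(\Epi_d(G)\op,\Sp)\big[(\Sigma^\infty S^{\mathrm{perm}})^{-1}\big].
\]
\end{alphThm}

For $d=1$ this is the construction of $\Sp_G$ by inverting the regular representation sphere, which is an input to the proof. For $G=1$ it says that $\Exc_d$ is obtained from $\Fun(\Epi_d\op,\Sp)$ by inverting $[k]\mapsto\sph^k$. Whether Mackey functors arise by inverting spheres over a general base is discussed, for a different family of spheres, in the introduction of \cite{HJS}. We also note that \cite{BHK} announces work in progress of Nielsen on the Picard group of $\Exc_d$ and on another approach to the monoidal equivalence for $\T=\ast$, which we have not seen.

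\subsection*{Organisation}
Part~\ref{part:one} treats the two legs of the zigzag. We prove Theorem~\ref{B} in \S\ref{sec:poly} and Theorem~\ref{A} in \S\ref{sec:spans}. In Part~\ref{part:two} we construct the parametrised category in \S\ref{sub:param}, and we prove Theorem~\ref{C} and the Main Theorem in \S\ref{sub:main}. Theorems~\ref{D} and~\ref{E} occupy \S\ref{sub:rings} and \S\ref{sub:sphere}.

Categories are $\infty$--categories. Unless we say otherwise, $d\geq1$ is finite and $\D$ is presentable and stable. We write $\Map$ for mapping spaces, $\map$ for mapping spectra, and $\sph[Z]$ for the unreduced suspension spectrum of a space $Z$.

\part{Calculus on spans}\label{part:one}

\section{Polynomial and excisive functors}\label{sec:poly}

\subsection{Recollections}

We fix notation and list the standard facts from calculus that we use.

\begin{defn}
Let $\A$ be a pointed category with finite coproducts. The \emph{coproduct cube} of $a_1,\dots,a_n\in\A$ is $S\mapsto\bigvee_{j\in S}a_j$, for $S\subseteq\{1,\dots,n\}$. For $F\colon\A\to\D$, the \emph{cross--effect} $\ce_nF(a_1,\dots,a_n)$ is the total cofibre of $F$ on this cube. We write $\Poly_d(\A,\D)$ for the category of reduced functors with $\ce_{d+1}F\simeq0$, and $\Poly_\infty(\A,\D)=\Fun_*(\A,\D)$ for that of all reduced functors. A functor of several variables is \emph{multireduced} if it is reduced in each of them.
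\end{defn}

The coproduct cube is split, so the cross--effect is a direct summand of $F(\bigvee_ja_j)$. The definition therefore makes sense for any idempotent complete additive target. If $\A$ is semiadditive, then $\ce_n$ is left adjoint to the restriction $\Delta^*$ from multireduced functors on $\A^{\times n}$ to reduced functors on $\A$. Indeed, left Kan extension along the diagonal is precomposition with $\oplus$, and the total cofibre is the reflection onto multireduced functors.

\begin{rec}\label{rec:calculus}
Let $\sC$ be pointed with finite colimits. We write $\Exc_d(\sC,\D)$ for the category of reduced functors sending strongly cocartesian $(d+1)$--cubes to cartesian, or equivalently cocartesian, cubes. It is closed under limits and colimits in $\Fun(\sC,\D)$ and is contained in $\Poly_d(\sC,\D)$.
\begin{enumerate}
\item The $d$--excisive approximation $P_d$ preserves colimits and reduced functors, and it commutes with precomposition by functors which preserve finite colimits. For reduced $F$ we have $P_1F\simeq\operatorname{colim}_m\Omega^mF\Sigma^m$. See \cite[\S6.1.1]{HA}.
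\item A functor which is $k_j$--excisive in its $j$--th variable is $(\sum_jk_j)$--excisive as a functor on the product \cite[Prop.~6.1.3.4]{HA}. Every $F\in\Exc_d(\sC,\D)$ has a finite filtration with layers $(\Delta^*G_n)_{h\Sigma_n}$ for $1\leq n\leq d$, where $G_n\colon\sC^{\times n}\to\D$ preserves finite colimits in each variable \cite[\S6.1.4]{HA}.
\item Suppose that $\sC$ is small and $F\in\Exc_d(\sC,\D)$. Then the extension $F^+\colon\mathrm{Ind}(\sC)\to\D$ by filtered colimits is $d$--excisive and preserves sifted colimits. This follows from (2), since the extension of $G_n$ preserves all colimits in each variable.
\item Suppose that $\sC$ is stable and $F\in\Exc_d(\sC,\D)$. Then each $\ce_nF$ is $d$--excisive in each variable, $\ce_dF$ is exact in each variable, and $F$ is $(d-1)$--excisive if $\ce_dF\simeq0$ \cite[Props.~6.1.3.22 and 6.1.4.10]{HA}.
\end{enumerate}
\end{rec}

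\begin{obs}\label{obs:top}
If $\sC$ is stable and $F\in\Exc_d(\sC,\D)$ is nonzero, then for some $1\leq n\leq d$ the functor $\ce_nF$ is nonzero and exact in each variable. To see this, take $n$ minimal such that $F$ is $n$--excisive and apply (4).

Likewise, if $\A$ is semiadditive and $F\in\Poly_d(\A,\D)$ is nonzero, then for some $1\leq n\leq d$ the functor $\ce_nF$ is nonzero and additive in each variable. Here we take $n$ minimal with $\ce_{n+1}F\simeq0$ and use the splitting
\[
\ce_nF(a\oplus a',-)\simeq\ce_nF(a,-)\oplus\ce_nF(a',-)\oplus\ce_{n+1}F(a,a',-).
\]
\end{obs}

\subsection{Extending polynomial functors}

Let $\A$ be a small pointed category with finite coproducts. Recall from \cite[\S5.5.8]{HTT} that the category $\PSh_\Sigma(\A)$ of product--preserving presheaves is the free completion of $\A$ under sifted colimits. Its stabilisation is a left adjoint
\[
\lambda\colon\PSh_\Sigma(\A)\longrightarrow\widehat\A:=\Fun^\times(\A\op,\Sp).
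\]
Restriction identifies both $\Fun^L(\widehat\A,\D)$ and $\Fun^L(\PSh_\Sigma(\A),\D)$ with the category of functors $\A\to\D$ which preserve finite coproducts. The objects of $\A$ give compact generators of $\widehat\A$. If $\A$ is semiadditive, the generator attached to $a$ is the group completion $\Map(-,a)^{\mathrm{gp}}$.

\begin{thm}\label{thm:extension}
Let $i\colon\A\to\sC$ be the canonical functor in one of the following situations:
\begin{enumerate}
\item $\A$ is semiadditive and $\sC=\widehat\A^\omega$;
\item $\sC$ is the closure of $\A$ under finite colimits in $\PSh_\Sigma(\A)$.
\end{enumerate}
Then $i^*\colon\Exc_d(\sC,\D)\to\Poly_d(\A,\D)$ is an equivalence.
\end{thm}

Case (2) is needed only in \S\ref{sub:sphere}. It is essentially known, and our argument for it is that of \cite[Prop.~2.15]{BGMN}. In case (1) the functor $i$ need not be fully faithful. The next lemma shows that maps into diagonals of multilinear functors do not notice this.

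\begin{lem}\label{lem:linear}
In situation (1), let $F\in\Exc_d(\sC,\D)$ and let $G\colon\sC^{\times n}\to\D$ be exact in each variable. Then $\map(F,\Delta^*G)\to\map(i^*F,i^*\Delta^*G)$ is an equivalence.
\end{lem}

\begin{proof}
Suppose first that $n=1$. The functors $F^+\lambda$ and $G^+\lambda$ on $\PSh_\Sigma(\A)$ preserve sifted colimits by Recollections~\ref{rec:calculus}(3), so maps between them may be computed on $\A$. The map in question is therefore
\[
\lambda^*\colon\map(F^+,G^+)\longrightarrow\map(F^+\lambda,G^+\lambda).
\]
Both $G^+$ and $G^+\lambda$ are $1$--excisive, and $P_1(F^+\lambda)\simeq(P_1F^+)\lambda$. Hence we may replace $F^+$ by $P_1F^+$. This functor is exact, and it preserves filtered colimits by the formula for $P_1$. Both functors now lie in $\Fun^L(\widehat\A,\D)$, on which $\lambda^*$ is fully faithful.

Now let $n$ be arbitrary. Since $i$ preserves direct sums, $i^*$ commutes with $\ce_n$ and with the unit of $\ce_n\dashv\Delta^*$. So we must show that $\map(\ce_nF,G)$ is unchanged by restriction from $\sC^{\times n}$ to $\A^{\times n}$. We restrict one variable at a time. The $j$--th step is the case $n=1$ with target $\Fun(\A^{\times(j-1)}\times\sC^{\times(n-j)},\D)$, which applies by Recollections~\ref{rec:calculus}(4).
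\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
(1) The functor $i^*$ has a left adjoint $L$, given by left Kan extension followed by $P_d$. Let $K$ be the cofibre of the counit $Li^*F\to F$. For $n\leq d$ and $G\colon\sC^{\times n}\to\D$ exact in each variable, $\Delta^*G$ lies in $\Exc_d(\sC,\D)$, so Lemma~\ref{lem:linear} gives
\[
\map(\ce_nK,G)\simeq\map(K,\Delta^*G)\simeq0.
\]
If $K$ were nonzero, Observation~\ref{obs:top} would let us take $G=\ce_nK\not\simeq0$, a contradiction. Thus $i^*$ is fully faithful.

It remains to show that the exact functor $L$ detects zero objects. Let $H\in\Poly_d(\A,\D)$ be nonzero and choose $n\leq d$ such that $\ce_nH$ is nonzero and additive in each variable. By the universal property of $\widehat\A$ in each variable, $\ce_nH$ extends to a functor $G\colon\sC^{\times n}\to\D$ which is exact in each variable. Then
\[
\map(LH,\Delta^*G)\simeq\map(H,\Delta^*\ce_nH)\simeq\map(\ce_nH,\ce_nH)\not\simeq0.
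\]

(2) We have $\mathrm{Ind}(\sC)\simeq\PSh_\Sigma(\A)$. By Recollections~\ref{rec:calculus}(3), $F\mapsto F^+$ embeds $\Exc_d(\sC,\D)$ fully faithfully into the category of functors on $\PSh_\Sigma(\A)$ which preserve sifted colimits, and that category is $\Fun(\A,\D)$. Let $H$ be such a functor with $H|_\A\in\Poly_d(\A,\D)$. We must show that $H$ is $d$--excisive.

The functor $\ce_{d+1}H$ preserves sifted colimits in each variable, so it vanishes identically. Fix $z_1,\dots,z_d$, and let $\Psi(w)$ be the total cofibre of $S\mapsto H(w\vee\bigvee_{j\in S}z_j)$. The cofibre of $\Psi(0)\to\Psi(w)$ is $\ce_{d+1}H(w,z_1,\dots,z_d)\simeq0$. Hence $\Psi(x)\to\Psi(x\vee z_0)$ is an equivalence for all $x$ and $z_0$. In other words, $H$ sends each $(d+1)$--cube of the form $S\mapsto x\vee\bigvee_{j\in S}z_j$ to a cocartesian cube.

A general strongly cocartesian cube is formed by the coproducts of objects $y_0,\dots,y_d$ in $\PSh_\Sigma(\A)_{x/}$. The bar resolution writes each $y_j$ as a geometric realisation of objects of the form $x\vee z$. So the cube is a geometric realisation of cubes of the preceding form, and $H$ preserves this realisation.
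\end{proof}

\subsection{Universal functors and multiplicative structures}

In the applications it is convenient to corepresent the functor categories above.

\begin{cons}\label{cons:gamma}
Let $\sC$ be a small pointed category with finite colimits and put $y(c)=\sph[\Map(-,c)]$. Let $\Gamma_d(\sC)$ be the quotient of $\Fun(\sC\op,\Sp)$ by the localising subcategory generated by $y(0)$ and the total cofibres of $y$ on strongly cocartesian $(d+1)$--cubes. The induced functor $h\colon\sC\to\Gamma_d(\sC)$ gives an equivalence
\[
\Fun^L(\Gamma_d(\sC),\D)\simeq\Exc_d(\sC,\D).
\]
If $\sC$ is stable, strongly cocartesian and strongly cartesian cubes agree. The local objects then identify $\Gamma_d(\sC)$ with $\Exc_d(\sC\op,\Sp)$, and $h(c)$ with $P_d\Sigma^\infty\Map(-,c)$.

Using coproduct cubes instead, we obtain a category $\Gamma_d^\vee(\A)$ corepresenting $\Poly_d(\A,-)$. Theorem~\ref{thm:extension} says that $i$ induces an equivalence $\Gamma_d^\vee(\A)\simeq\Gamma_d(\sC)$.

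Suppose that $\sC$ is symmetric monoidal and that its tensor product preserves finite colimits in each variable. The localising subcategory above is closed under tensoring with each $y(c)$, so it is an ideal for the Day convolution. Thus $\Gamma_d(\sC)\in\CAlg(\Prst)$, and it corepresents those symmetric monoidal functors out of $\sC$ which are reduced and $d$--excisive \cite[\S4.8.1 and Prop.~4.1.7.4]{HA}. The same holds for $\Gamma_d^\vee(\A)$, with coproducts in place of colimits.
\end{cons}

\section{Spans and surjections}\label{sec:spans}

\subsection{Recollections on Mackey functors}

For a small category $\sS$, let $\Fin_\sS\subseteq\PSh(\sS)$ consist of the finite coproducts of representables. We call the representables \emph{orbits} and write $|X|$ for the number of orbits of $X\in\Fin_\sS$. The notation $U\subseteq X$ means that $U$ is the coproduct of some of these orbits.

An \emph{orbital pair} $(\sS,P)$ consists of $\sS$ and a wide subcategory $P$ such that base changes of maps in $\Fin_P$ along arbitrary maps exist in $\Fin_\sS$ and lie in $\Fin_P$, cf.~\cite{CLL}. We then have the category $\Span_P(\Fin_\sS)$ of \cite{Bar}, whose morphisms from $Y$ to $X$ are the spans $Y\leftarrow Z\to X$ with left leg in $\Fin_P$. It is semiadditive, with direct sum given by the coproduct. We put
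\[
\Sp_{\sS,P}=\Fun^\times(\Span_P(\Fin_\sS)\op,\Sp),
\]
and we write $\sus\colon\PSh(\sS)\to\Sp_{\sS,P}$ for the colimit--preserving extension of the canonical functor on $\Fin_\sS$.

When $P=\sS$ we call $\sS$ orbital and omit $P$. In that case we write $\Mack(\sS;\D)=\Fun^\oplus(\Span(\Fin_\sS),\D)$, and the natural self--duality of span categories gives $\Sp_\sS\simeq\Mack(\sS;\Sp)$. We call $\sS$ \emph{atomic} if every map in $\sS$ with a left inverse is an equivalence.

The following is the tom Dieck splitting in this setting.

\begin{lem}\label{lem:tomdieck}
For $X\in\PSh(\sS)$ and $Y\in\Fin_\sS$, let $\Z(Y,X)$ be the space of diagrams $Y\leftarrow z\to X$ with $z$ an orbit and left leg in $\Fin_P$. If $X\in\Fin_\sS$, then the commutative monoid of spans from $Y$ to $X$ is free on $\Z(Y,X)$. For all $X$ there is an equivalence $(\sus X)(Y)\simeq\sph[\Z(Y,X)]$, natural in $X$.
\end{lem}

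\begin{proof}
Decomposing the middle term into orbits identifies the space of spans with $\coprod_n\Z(Y,X)^{\times n}_{h\Sigma_n}$, and addition with disjoint union. This is the first claim. By the Barratt--Priddy--Quillen theorem, the inclusion of $\Z(Y,X)$ then induces the stated equivalence, naturally in $X\in\Fin_\sS$. Both sides preserve colimits in $X\in\PSh(\sS)$, because $\Z(Y,X)$ is the colimit of $X(z)$ over the space of left legs $z\to Y$.
\end{proof}

The next lemma is known under finiteness hypotheses \cite[Thm.~2.32]{GlaS}. We need it without them.

\begin{lem}\label{lem:cosieve}
Let $(\sS,P)$ be an orbital pair and $\sS'\subseteq\sS$ a cosieve, that is, a full subcategory containing the target of every map whose source it contains. Put $P'=P\cap\sS'$, and let $\tau\colon\Fin_\sS\to\Fin_{\sS'}$ discard the orbits outside $\sS'$. Then $(\sS',P')$ is an orbital pair and $\tau$ preserves all finite limits that exist. Moreover, restriction along $\Span(\tau)$ identifies $\Fun^\oplus(\Span_{P'}(\Fin_{\sS'}),\D)$ with the full subcategory of $\Fun^\oplus(\Span_P(\Fin_\sS),\D)$ on the functors which vanish on all orbits outside $\sS'$.
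\end{lem}

\begin{proof}
As $\sS'$ is a cosieve, $\tau$ is given by restriction of presheaves. Hence it preserves limits, and it is the identity on $\Fin_{\sS'}$. This gives the first two claims.

Consider the adjunction $\tau_!\colon\Sp_{\sS,P}\rightleftarrows\Sp_{\sS',P'}\,{:}\,\tau^*$, and let $\K\subseteq\Sp_{\sS,P}$ be the localising subcategory generated by the $\sus s$ with $s\notin\sS'$. The functor $\tau^*$ is conservative, preserves colimits, and lands in the right orthogonal $\K^\perp$.

For $X\in\Fin_\sS$, let $X''$ be the subpresheaf of $X$ which is empty on $\sS'$ and agrees with $X$ elsewhere. It is a colimit of orbits outside $\sS'$, so $\sus X''\in\K$. The unit $\sus X\to\tau^*\sus\tau X$ therefore factors through the cofibre of $\sus X''\to\sus X$. Evaluate at $Y$, and write $\Z(Y,X)=\Z'\sqcup\Z''$ according to whether or not the middle orbit lies in $\sS'$. Then $\Z'=\Z(\tau Y,\tau X)$ and $\Z''=\Z(Y,X'')$. By Lemma~\ref{lem:tomdieck}, the summand $\sph[\Z']$ of $(\sus X)(Y)$ maps by an equivalence both to the cofibre and to $(\sus\tau X)(\tau Y)$. Thus the fibre of the unit at $\sus X$ is $\sus X''$.

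Since the $\sus X$ generate, the fibre of the unit lies in $\K$ at every object. So the unit is an equivalence on $\K^\perp$. The counit is then an equivalence by the triangle identity and the conservativity of $\tau^*$. Hence $\tau_!$ is the quotient by $\K$, and we conclude by applying $\Fun^L(-,\D)$.
\end{proof}

\subsection{The category of surjections}

Let $\T$ be a small category.

\begin{defn}
A map in $\Fin_\T$ is a \emph{surjection} if it is surjective on sets of orbits. For $1\leq d\leq\infty$, we write $\Epi_d(\T)\subset\Fin_\T$ for the subcategory of objects $U$ with $1\leq|U|\leq d$ and surjections. We write $\orb U$ for $U$ regarded as a single orbit of $\Fin_{\Epi_d(\T)}$.
\end{defn}

\begin{cons}\label{cons:pow}
For $X\in\Fin_\T$, let $\Pow_d(X)$ be the restriction of the presheaf $\Map_{\Fin_\T}(-,X)$ to $\Epi_d(\T)$. Every map $Z\to X$ factors uniquely as a surjection onto some $U\subseteq X$, its \emph{image}. The image is unchanged by precomposition with a surjection. Hence
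\begin{equation}\label{eq:pow}
\Pow_d(X)\simeq\coprod_{U\subseteq X,\ 1\leq|U|\leq d}\orb U,
\end{equation}
and we obtain a functor $\Pow_d\colon\Fin_\T\to\Fin_{\Epi_d(\T)}$. On a map $f$ it is given by the surjections $U\to f(U)$. By its definition, $\Pow_d$ preserves all finite limits that exist in $\Fin_\T$. The inclusion $\orb U\to\Pow_d(U)$ is natural in $U\in\Epi_d(\T)$.
\end{cons}

By a \emph{transfer class} $Q\subset\Fin_\T$ we mean either $\Fin_P$ for an orbital pair $(\T,P)$, or the class of summand inclusions. In both cases $Q$ is a wide subcategory which is stable under base change and contains the summand inclusions. Consequently, a map lies in $Q$ if and only if the surjection onto its image does.

Let $\Span_Q(\Fin_\T)$ be the category of spans with left leg in $Q$. It has the zero object $\emptyset$, and the functor to it from $\Fin_\T$ preserves finite coproducts. When $Q$ consists of the summand inclusions, it is the category $\Fin_{\T,+}$ of pointed presheaves of the form $X_+$ with $X\in\Fin_\T$. We put $Q_d=Q\cap\Epi_d(\T)$.

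\begin{prop}\label{prop:orbital}
Let $Q$ be a transfer class and $1\leq d\leq\infty$.
\begin{enumerate}
\item The pair $(\Epi_d(\T),Q_d)$ is orbital, and $\Pow_d$ carries $Q$ into $\Fin_{Q_d}$. In particular, if $\T$ is orbital, then so is $\Epi_d(\T)$.
\item If $\T$ is atomic, then so is $\Epi_d(\T)$. A final object of $\T$ is final in $\Epi_d(\T)$.
\item For $U\in\Epi_d(\T)$, let $\T_{/U}$ be the category of orbits over $U$. Then
\[
\Epi_d(\T_{/U})\simeq\coprod_{\emptyset\neq V\subseteq U}\Epi_d(\T)_{/V}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Coproducts of presheaves are disjoint and universal, so it suffices to consider surjections $A\to E\leftarrow B$ in $\Epi_d(\T)$ with the first one in $Q$. Since $\orb E$ is a summand of $\Pow_d(E)$, the presheaf $\orb A\times_{\orb E}\orb B$ is the part of
\[
\Pow_d(A)\times_{\Pow_d(E)}\Pow_d(B)\simeq\Pow_d(A\times_EB)
\]
lying over $\orb A$ and $\orb B$. By \eqref{eq:pow}, it is the coproduct of the $\orb W$ for those $W\subseteq A\times_EB$ with $|W|\leq d$ which surject onto $A$ and onto $B$. Each map $W\to B$ lies in $Q$, being a summand inclusion followed by a base change of $A\to E$. Finally, if $f\colon X\to Y$ lies in $Q$ and $U\subseteq X$, then $U\to Y$ lies in $Q$, and hence so does $U\to f(U)$.

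(2) If $f$ and $r$ are surjections and $rf$ is an equivalence, then both are bijective on orbits, and we may apply atomicity orbit by orbit. The second claim holds because every map from a nonempty object to an orbit is a surjection.

(3) We have $\Fin_{\T_{/U}}\simeq(\Fin_\T)_{/U}$. Objects connected by a surjection over $U$ have the same image $V$, and the objects with image $V$ form $\Epi_d(\T)_{/V}$.
\end{proof}

\subsection{Functors on spans as Mackey functors}

By Proposition~\ref{prop:orbital}, $\Pow_d$ induces a functor
\[
p_d\colon\Span_Q(\Fin_\T)\longrightarrow\Span_{Q_d}(\Fin_{\Epi_d(\T)}).
\]
The following is the general form of Theorem~\ref{A}.

\begin{thm}\label{thm:spans}
Let $Q\subset\Fin_\T$ be a transfer class, $1\leq d\leq\infty$, and $\D$ an idempotent complete additive category. Then
\[
p_d^*\colon\Fun^\oplus(\Span_{Q_d}(\Fin_{\Epi_d(\T)}),\D)\longrightarrow\Poly_d(\Span_Q(\Fin_\T),\D)
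\]
is an equivalence. If $F=p_d^*M$ and $u_1,\dots,u_r$ are orbits with $1\leq r\leq d$, then $M\orb{u_1\sqcup\dots\sqcup u_r}\simeq\ce_rF(u_1,\dots,u_r)$.
\end{thm}

The main step is the universal case without a bound on the degree. We abbreviate $\A=\Span_Q(\Fin_\T)$, $\E=\Epi_\infty(\T)$, $\Pow=\Pow_\infty$ and $p=p_\infty$.

\begin{prop}\label{prop:triangular}
The restriction $p^*\colon\Sp_{\E,Q_\infty}\to\Fun_*(\A\op,\Sp)$ is an equivalence.
\end{prop}

\begin{proof}
The functor $p^*$ lands in reduced functors since $\Pow(\emptyset)=\emptyset$, and it preserves limits and colimits. It is conservative because $\orb U$ is a summand of $\Pow(U)$. Its left adjoint $p_!$ sends the generator $\Sigma^\infty\Map_\A(-,X)$ to $\sus\Pow(X)$. It suffices to show that the unit is an equivalence on these generators. Evaluated at $Y$, the unit is the map
\[
\theta\colon\Sigma^\infty\Map_\A(Y,X)\longrightarrow\Map(pY,pX)^{\mathrm{gp}}
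\]
adjoint to the effect of $p$ on mapping spaces.

Let $\Z$ be the space of spans $Y\leftarrow Z\to X$ with $Z$ nonempty and left leg in $Q$. The base point of $\Map_\A(Y,X)$ is the empty span, which forms a contractible component. So the source of $\theta$ is $\sph[\Z]$.

By the Yoneda lemma, a diagram $\Pow(Y)\leftarrow\orb Z\to\Pow(X)$ is the same as a span $Y\leftarrow Z\to X$. Its left leg lies in $\Fin_{Q_\infty}$ if and only if the surjection from $Z$ onto its image in $Y$ lies in $Q$, that is, if and only if $Z\to Y$ lies in $Q$. Thus $\Z(\Pow(Y),\Pow(X))\simeq\Z$. By Lemma~\ref{lem:tomdieck}, $\Map(pY,pX)$ is the free commutative monoid on $\Z$, and the target of $\theta$ is also $\sph[\Z]$.

Write $\Z=\coprod_{n\geq1}\Z_n$, where $\Z_n$ is defined by $|Z|=n$. By \eqref{eq:pow}, $p$ sends a span with middle term $Z$ to the sum of its restrictions to all nonempty $U\subseteq Z$. Hence $p$ maps $\Z_n$ into the free commutative monoid on $\coprod_{m\leq n}\Z_m$. This monoid is the product of the free commutative monoids on the $\Z_m$ with $m\leq n$, and projection to the last factor keeps only the summands with $n$ orbits. The only such summand is $\orb Z\subseteq\Pow(Z)$, whose inclusion is natural in $Z$. So the resulting map from $\Z_n$ to the free commutative monoid on $\Z_n$ is the inclusion of the generators.

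It follows that $\pi_*\theta$ is a triangular endomorphism of $\bigoplus_{n\geq1}\pi_*\sph[\Z_n]$: it maps the $n$--th summand into the sum of the first $n$ summands, and its diagonal entries are identities. It is therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spans}]
Suppose first that $\D$ is presentable and stable. Applying $\Fun^L(-,\D)$ to the equivalence $p_!$ of Proposition~\ref{prop:triangular} gives the case $d=\infty$.

Let $F=p^*M$. By \eqref{eq:pow} we have $F(X)\simeq\bigoplus_{\emptyset\neq U\subseteq X}M\orb U$, and summand inclusions act by inclusions of the corresponding direct summands. Taking total cofibres gives
\[
\ce_nF(X_1,\dots,X_n)\simeq\bigoplus_{\substack{U\subseteq X_1\sqcup\dots\sqcup X_n\\ U\text{ meets every }X_j}}M\orb U.
\]
When the $X_j$ are orbits, this is the formula in the statement. It also shows that $\ce_{d+1}F\simeq0$ if and only if $M\orb U\simeq0$ whenever $|U|>d$. Now $\Epi_d(\T)$ is a cosieve in $\E$ and $\Pow_d=\tau\circ\Pow$. So the case of finite $d$ follows from Lemma~\ref{lem:cosieve}.

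Finally, let $\D$ be idempotent complete and additive. As all the source categories are small, we may assume that $\D$ is small. Then $\D$ embeds fully faithfully and additively into $\Fun^\times(\D\op,\Sp)$, with image closed under finite sums and retracts. By the formula for $F(X)$, a functor $M$ takes values in this image if and only if $F$ does.
\end{proof}

Combining this with Theorem~\ref{thm:extension}(1) for $\A=\Span_P(\Fin_\T)$ gives the classification, so far without its multiplicative structure.

\begin{cor}\label{cor:pairs}
Let $(\T,P)$ be an orbital pair and $Q=\Fin_P$. There is an equivalence
\[
\Exc_d(\Sp_{\T,P}^\omega,\D)\simeq\Fun^\oplus(\Span_{Q_d}(\Fin_{\Epi_d(\T)}),\D)
\]
sending $F$ to a functor with value $\ce_rF(\sus u_1,\dots,\sus u_r)$ at $\orb{u_1\sqcup\dots\sqcup u_r}$. In particular, $\Exc_d(\Sp_\T^\omega,\D)\simeq\Mack(\Epi_d(\T);\D)$ for every orbital $\T$. \qed
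\end{cor}

\begin{example}
If $\T$ is any small category and $P$ consists of the equivalences, then $\Sp_{\T,P}\simeq\Fun(\T\op,\Sp)$. If $\T$ consists of the connected finite groupoids and $P$ of the faithful functors, then $\Sp_{\T,P}$ is the category of global spectra for finite groups \cite{Len}. The corollary classifies the excisive functors on the compact objects in both cases.
\end{example}

\part{Equivariant calculus, parametrised}\label{part:two}

\section{Parametrised perspective on equivariant calculus}

\subsection{Multiexcisive functors as a parametrised category}\label{sub:param}

An \emph{$\sS$--category} is a functor from $\sS\op$ to categories. We build all our symmetric monoidal $\sS$--categories with one device, which is also used in \cite[Cons.~5.1.4]{BHK}.

\begin{lem}\label{lem:assembly}
Let $\K\colon I\to\CAlg(\Cat)$ be a diagram of small symmetric monoidal categories. For each $u\in I$, let $\cL(u)\subseteq\Fun(\K(u),\Sp)$ be the stable right orthogonal of a set of objects. Suppose that:
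\begin{enumerate}
\item[(a)] if $F\in\cL(u)$ and $c\in\K(u)$, then $F(c\otimes-)\in\cL(u)$;
\item[(b)] for each map $u\to v$, restriction along $\K(u)\to\K(v)$ carries $\cL(v)$ into $\cL(u)$.
\end{enumerate}
Then the $\cL(u)$, with the localised Day convolutions, form a diagram $\cL\colon I\to\CAlg(\Prst)$ whose transition functors are left adjoint to the restrictions. If $(\K',\cL')$ is another such system, then a map $\K\to\K'$ along which $\cL'$ restricts into $\cL$ induces a map $\cL\to\cL'$ of diagrams, which is pointwise left adjoint to restriction.
\end{lem}

\begin{proof}
Day convolution and left Kan extension make $u\mapsto\Fun(\K(u),\Sp)$ into a diagram in $\CAlg(\Prst)$ \cite[\S4.8.1]{HA}. The internal hom from $\sph[\Map(c,-)]$ to $F$ is $F(c\otimes-)$, and the objects $\sph[\Map(c,-)]$ generate. So (a) implies that $\cL(u)$ is closed under internal homs out of arbitrary objects. Equivalently, the $\cL(u)$--local equivalences are closed under tensoring with any object. By (b), the transition functors preserve local equivalences. Inverting a class of maps is functorial and preserves finite products \cite[\S4.1.7]{HA}, so inverting the local equivalences gives the diagram $\cL$. The last assertion is the same statement for $I\times\Delta^1$.
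\end{proof}

\begin{rec}\label{rec:initial}
The span category of a category with finite limits is symmetric monoidal under the cartesian product, naturally in left exact functors. Let $\sS$ be orbital. Applying Lemma~\ref{lem:assembly} to the categories $\Span((\Fin_\sS)_{/v})$, the pullback functors between them, and the subcategories of additive functors yields
\[
\uSp_\sS\colon\sS\op\longrightarrow\CAlg(\Prst),\qquad v\longmapsto\Mack(\sS_{/v};\Sp).
\]

Suppose that $\sS$ is also atomic. A diagram $\sS\op\to\CAlg(\Prst)$ is a \emph{presentably symmetric monoidal $\sS$--stable category} if its transition functors $f^*$ have left adjoints $f_!$ satisfying the base change and projection formulas, and the canonical maps $f_!\to f_*$ are equivalences. Morphisms are the maps of diagrams which commute with the $f_!$. It is known that $\uSp_\sS$ is the initial such category. See \cite{Nar} and \cite[Thm.~7.41]{CHLL}, or the summary in \cite[\S4.1]{BHK}.
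\end{rec}

From now on $\T$ is orbital. For $U\in\Fin_\T$ with orbits $u_1,\dots,u_r$, put
\[
\A(U)=\Span((\Fin_\T)_{/U})\simeq\prod_j\A(u_j),\qquad
\sC(U)=\widehat{\A(U)}{}^\omega\simeq\prod_j\Sp^\omega_{\T_{/u_j}}.
\]
Pullback makes $\A$ into a functor $\Fin_\T\op\to\CAlg(\Cat)$. The induced tensor products and transition functors on the $\widehat{\A(U)}$ preserve the compact generators. Hence $\sC$ is such a functor too, and we have a map $i\colon\A\to\sC$. The word multireduced will refer to the displayed product decompositions.

\begin{cons}\label{cons:param}
For $U\in\Epi_d(\T)$, let
\[
\uExc_d(\T)(U)\subseteq\Exc_d(\sC(U),\Sp),\qquad
\underline{\Poly}_d(\T)(U)\subseteq\Poly_d(\A(U),\Sp)
\]
be the full subcategories of multireduced functors. They are defined by the vanishing of a set of values and total cofibres, so they are right orthogonals.

Condition (a) of Lemma~\ref{lem:assembly} holds because $c\otimes-$ is exact, respectively additive, and acts factor by factor. For (b), let $f\colon V\to U$ be a surjection. Then $f^*$ is exact, respectively additive. Moreover, if $X$ has zero component at $u_j$, then $f^*X$ has zero component at each orbit of $V$ over $u_j$, and there is at least one such orbit. We obtain diagrams
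\[
\uExc_d(\T),\ \underline{\Poly}_d(\T)\colon\Epi_d(\T)\op\longrightarrow\CAlg(\Prst).
\]
We write $\ce_f$ for the transition functor of $\uExc_d(\T)$ along $f$.
\end{cons}

\begin{rmk}
Suppose that $\T$ is atomic. Then $f^*\colon\sC(U)\to\sC(V)$ has the two--sided adjoint $f_!$, so left Kan extension along $f^*$ is precomposition with $f_!$. Both this operation and multireduction preserve $d$--excisive functors. Hence $\ce_fF$ is the multireduction of $F\circ f_!$. For a fold map this is the usual cross--effect, and for $G/H\to G/G$ it is $F\circ\mathrm{Ind}_H^G$.
\end{rmk}

We next compare with \cite{BHK}. Let $\sC_0$ be a small stable category and $r\leq d$. By \cite[Def.~2.2.3]{BHK}, a functor $F\colon\sC_0^{\times r}\to\D$ is \emph{subdiagonal} if it is reduced and $(d-r+1)$--excisive in each variable, and the diagram of its approximations $P_{k_1,\dots,k_r}F$, for $1\leq k_j\leq d-r+1$, is right Kan extended from the tuples with $\sum_jk_j\leq d$. Subdiagonal functors form a stable subcategory closed under colimits. It contains every multireduced $(k_1,\dots,k_r)$--excisive functor with all $k_j\geq1$ and $\sum_jk_j\leq d$. These facts are \cite[Obs.~2.2.5, Lem.~2.2.11, Prop.~3.1.1]{BHK}.

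\begin{prop}\label{prop:subdiagonal}
A multireduced functor $F\colon\sC_0^{\times r}\to\D$ is subdiagonal if and only if it is $d$--excisive as a functor of one variable in $\sC_0^{\times r}$. Consequently, $\uExc_d(\ast)\simeq\uExc_d^{\lrcorner}$ as symmetric monoidal $\Epi_d$--categories.
\end{prop}

\begin{proof}
A subdiagonal functor $F$ is a finite limit of the $P_{k_1,\dots,k_r}F$ with $\sum_jk_j\leq d$. These are $d$--excisive by Recollections~\ref{rec:calculus}(2).

For the converse, note that multireduction preserves colimits. By the filtration in Recollections~\ref{rec:calculus}(2), it therefore suffices to show that the multireduction of $\Delta^*G$ is subdiagonal whenever $n\leq d$ and $G\colon(\sC_0^{\times r})^{\times n}\to\D$ is exact in each of its $n$ variables. Let $\iota_j\colon\sC_0\to\sC_0^{\times r}$ be the inclusions. Then
\[
\Delta^*G(X_1,\dots,X_r)\simeq\bigoplus_{\alpha\colon[n]\to[r]}G(\iota_{\alpha(1)}X_{\alpha(1)},\dots,\iota_{\alpha(n)}X_{\alpha(n)}).
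\]
Multireduction keeps exactly the summands with $\alpha$ surjective. Such a summand is $|\alpha^{-1}(j)|$--excisive in $X_j$. These degrees are positive and add up to $n\leq d$, so the summand is subdiagonal.

Thus $\uExc_d(\ast)$ and $\uExc_d^{\lrcorner}$ have the same values. Both are constructed from the symmetric monoidal $\Epi_d$--category of all multireduced functors on the powers of $\Sp^\omega$. The second is a diagram of full suboperads \cite[Cons.~5.1.4]{BHK}, and the first is the localisation onto the same objects. The inclusion followed by the localisation is a map of diagrams of operads, and it is a pointwise equivalence by \cite[Prop.~2.2.1.9]{HA}.
\end{proof}

\subsection{The main theorem and a dictionary}\label{sub:main}

It remains to make the right leg of the zigzag natural in $U$. We abbreviate $\E_d=\Epi_d(\T)$.

\begin{cons}
For $U\in\E_d$, consider the composite
\[
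\Pow_U\colon(\Fin_\T)_{/U}\longrightarrow(\Fin_{\E_d})_{/\Pow_d(U)}\longrightarrow(\Fin_{\E_d})_{/\orb U}
\]
of $\Pow_d$ with the pullback along $\orb U\to\Pow_d(U)$. It sends $X$ to the presheaf $Z\mapsto\Map_{/U}(Z,X)$ on $(\E_d)_{/U}$. Both functors are left exact. The first is natural in $U\in\E_d\op$ because $\Pow_d$ preserves pullbacks, and the second because $\orb U\to\Pow_d(U)$ is natural. Put $\B(U)=\Span((\Fin_{\E_d})_{/\orb U})$. Passing to spans, we obtain a zigzag
\begin{equation}\label{eq:zigzag}
\sC\xleftarrow{\ i\ }\A\xrightarrow{\ q\ }\B\qquad\text{in }\Fun(\E_d\op,\CAlg(\Cat)).
\end{equation}
\end{cons}

\begin{thm}\label{thm:main}
Let $\T$ be orbital. The zigzag \eqref{eq:zigzag} induces equivalences
\[
\uExc_d(\T)\xleftarrow{\ \simeq\ }\underline{\Poly}_d(\T)\xrightarrow{\ \simeq\ }\uSp_{\Epi_d(\T)}
\]
in $\Fun(\Epi_d(\T)\op,\CAlg(\Prst))$. If $\T$ is atomic, then $\uExc_d(\T)$ is the initial presentably symmetric monoidal $\Epi_d(\T)$--stable category.
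\end{thm}

\begin{proof}
By Lemma~\ref{lem:assembly}, it suffices to show for each $U\in\E_d$ that restriction along $i$ and $q$ gives equivalences
\[
\uExc_d(\T)(U)\longrightarrow\underline{\Poly}_d(\T)(U)\longleftarrow\Mack((\E_d)_{/U};\Sp).
\]

By Theorem~\ref{thm:extension}(1), $i^*\colon\Exc_d(\sC(U),\Sp)\to\Poly_d(\A(U),\Sp)$ is an equivalence. Let $e_j$ be the endofunctor of $\sC(U)$, or of $\A(U)$, which replaces the $j$--th component by zero. A functor $F$ is multireduced if and only if every $Fe_j$ vanishes. If $F$ is reduced and $d$--excisive, then so is $Fe_j$, and $i^*(Fe_j)\simeq(i^*F)e_j$. Hence $F$ is multireduced if and only if $i^*F$ is. This gives the first equivalence.

For the second, apply Theorem~\ref{thm:spans} to the orbital category $\T_{/U}$. By Proposition~\ref{prop:orbital}(3), it gives an equivalence
\[
\prod_{\emptyset\neq V\subseteq U}\Mack((\E_d)_{/V};\Sp)\xrightarrow{\ \simeq\ }\Poly_d(\A(U),\Sp).
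\]
A tuple $(M_V)_V$ goes to the functor $F(X)=\bigoplus_WM_{\mathrm{im}(W)}\orb W$, where $W\subseteq X$ has $1\leq|W|\leq d$ and $\mathrm{im}(W)$ is its image in $U$. Now $F$ is multireduced exactly when it vanishes on every $X\to U$ which is not a surjection. This holds if $M_V\simeq0$ for all $V\neq U$. The converse is also true, since $M_V\orb Z$ is a summand of $F(Z)$ for each $Z\in(\E_d)_{/V}$. So the factor $V=U$ corresponds to $\underline{\Poly}_d(\T)(U)$.

On this factor the equivalence is $q^*$. Indeed, the $U$--component of the functor $\Pow_d$ for $\T_{/U}$ sends $X$ to the presheaf $\Map_{/U}(-,X)$ on $(\E_d)_{/U}$, and so it is $\Pow_U$.

If $\T$ is atomic, then $\E_d$ is atomic orbital by Proposition~\ref{prop:orbital}, and the last assertion follows from Recollections~\ref{rec:initial}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first assertion is Proposition~\ref{prop:orbital}(1) together with Corollary~\ref{cor:pairs}. A final object $t\in\T$ is final in $\E_d$, and the value at $t$ of the equivalence in Theorem~\ref{thm:main} is the equivalence of Corollary~\ref{cor:pairs}. The remaining assertions are therefore contained in Theorem~\ref{thm:main}.
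\end{proof}

Table~\ref{table} records how the equivalence acts. The second row holds because both objects corepresent $F\mapsto F(\sus X)$. The third follows from Corollary~\ref{cor:pairs} for $b$ and for $d$, and the others are part of the construction.

\begin{table}[ht]
\begin{tabular}{|c|c|}
\hline
Mackey functors on $\Epi_d(\T)$ & Calculus on $\Sp_\T^\omega$\\
\hline\hline
$M\orb{u_1\sqcup\dots\sqcup u_r}$ & $\ce_rF(\sus u_1,\dots,\sus u_r)$\\
\hline
$\sus\Pow_d(X)$ & $P_d\Sigma^\infty\Map(\sus X,-)$\\
\hline
$M\orb U\simeq0$ for $|U|>b$ & $F$ is $b$--excisive\\
\hline
Mackey functors on $\Epi_d(\T)_{/U}$ & multireduced $d$--excisive functors on $\sC(U)$\\
\hline
restriction along $f$ & $\ce_f$\\
\hline
coinduction along $f$ & precomposition with $f^*$\\
\hline
\end{tabular}
\medskip
\caption{A dictionary for the Main Theorem.}\label{table}
\end{table}

\begin{example}
Let $G$ be a finite group. By Lemma~\ref{lem:tomdieck}, the endomorphism spectrum of the unit of $\Exc_d(\Sp_G^\omega,\Sp)$ is $\bigoplus_U\sph[B\mathrm{Aut}_G(U)]$, where $U$ runs over the isomorphism classes in $\Epi_d(G)$. Its ring of components is free abelian on the classes $\orb U$. By the proof of Proposition~\ref{prop:orbital}, the product $\orb A\cdot\orb B$ is the sum of the $\orb W$ over the $G$--subsets $W\subseteq A\times B$ which have at most $d$ orbits and surject onto both factors. For $d=1$ this is the Burnside ring of $G$, and for $G=1$ it is the Goodwillie--Burnside ring of \cite{ABHS}.
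\end{example}

\subsection{Application: functors on modules over a ring}\label{sub:rings}

Let $\T$ be orbital with a final object, and put $\V=\Sp_\T$ and $\W=\Sp_{\E_d}$.

\begin{cons}[The norm]\label{cons:norm}
The functor $p_d$ is symmetric monoidal, since $\Pow_d$ is left exact. By Construction~\ref{cons:gamma} and Theorems~\ref{thm:extension} and~\ref{thm:spans}, we obtain equivalences
\[
\Gamma_d(\V^\omega)\xleftarrow{\ \simeq\ }\Gamma_d^\vee(\Span(\Fin_\T))\xrightarrow{\ \simeq\ }\W
\]
in $\CAlg(\Prst)$. We define $N_d\colon\V\to\W$ to be the extension by filtered colimits of $h\colon\V^\omega\to\Gamma_d(\V^\omega)\simeq\W$. It is symmetric monoidal, reduced and $d$--excisive, and it preserves sifted colimits. For $X\in\Fin_\T$ we have $N_d(\sus X)\simeq\sus\Pow_d(X)$.
\end{cons}

\begin{thm}\label{thm:rings}
For every associative algebra $R$ in $\V$ there is an equivalence
\[
\Exc_d(\LMod_R(\V)^\omega,\Sp)\simeq\RMod_{N_dR}(\W).
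\]
If $R$ is commutative, it is symmetric monoidal for the Day convolution and the relative tensor product.
\end{thm}

\begin{proof}
Write $N=N_d$ and $\M=\RMod_R(\V)$, and let $\varphi\colon\V\rightleftarrows\M\,{:}\,u$ be the free--forgetful adjunction. The compact generators $\sus X$ of $\V$ are self--dual, as they are so in $\Span(\Fin_\T)$. Hence $R$--linear duality is an equivalence $\LMod_R(\V)^\omega\simeq(\M^\omega)\op$, which is symmetric monoidal if $R$ is commutative. The left side of the theorem is therefore $\Gamma_d(\M^\omega)$. Let $h_R\colon\M\to\Gamma_d(\M^\omega)$ be the extension of the universal functor by filtered colimits.

Being symmetric monoidal, $N$ induces a functor $N_R\colon\M\to\RMod_{NR}(\W)$. It is given by $N$ on underlying objects, and $N_R\varphi(X)$ is naturally the free module on $NX$. The forgetful functors create colimits, so $N_R$ is reduced and $d$--excisive and preserves sifted colimits. Hence there is a colimit--preserving functor
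\[
\Phi\colon\Gamma_d(\M^\omega)\longrightarrow\RMod_{NR}(\W)\qquad\text{with }\Phi h_R\simeq N_R.
\]
If $R$ is commutative, then $N_R$ is symmetric monoidal, since $N$ preserves the geometric realisations which compute relative tensor products. In that case $\Phi$ is symmetric monoidal by Construction~\ref{cons:gamma}. We show that $\Phi$ is an equivalence.

For $X\in\V^\omega$, the object $h_R\varphi X$ corepresents evaluation at $\varphi X$, so it is compact. These objects generate. Indeed, suppose that $F\in\Exc_d((\M^\omega)\op,\Sp)$ vanishes on all $\varphi X$. Then its cross--effects vanish on all tuples of such modules. These modules generate $\M^\omega$ as a thick subcategory, so any cross--effect of $F$ which is exact in each variable is zero. Thus $F\simeq0$ by Observation~\ref{obs:top}.

The objects $\Phi h_R\varphi X$ are the free modules on the compact generators $NX$ of $\W$, so they are compact generators of the target. It therefore suffices to show that the middle map in
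\begin{align*}
\map_\W(NX,NuM)&\xrightarrow{\ \alpha\ }\map(h_R\varphi X,h_RM)\\
&\xrightarrow{\ \Phi\ }\map_{NR}(N_R\varphi X,N_RM)\simeq\map_\W(NX,NuM)
\end{align*}
is an equivalence for $X\in\V^\omega$ and $M\in\M$. Here $\alpha$ applies $\Gamma_d(\varphi)\colon\W\to\Gamma_d(\M^\omega)$ and then composes with $h_R$ of the counit $\varphi uM\to M$.

The functor $\Phi\circ\Gamma_d(\varphi)$ is the free module functor, since both preserve colimits and they agree after composition with $h$. Moreover, $N_R$ sends the counit of $M$ to the counit of $N_RM$. Hence the displayed composite is the identity, and it remains to see that $\alpha$ is an equivalence.

We have $h_RM\simeq P_d\Sigma^\infty\Map_\M(-,M)$ for all $M\in\M$, because this holds for compact $M$ and both sides preserve filtered colimits. In the same way, $NuM\simeq P_d\Sigma^\infty\Map_\V(-,uM)$ in $\Gamma_d(\V^\omega)$. In these terms, $\alpha$ is the value at $X$ of the map
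\[
P_d\Sigma^\infty\Map_\V(-,uM)\longrightarrow\big(P_d\Sigma^\infty\Map_\M(-,M)\big)\circ\varphi\op
\]
induced by the equivalence $\Map_\V(-,uM)\simeq\Map_\M(\varphi(-),M)$. It is an equivalence because $P_d$ commutes with precomposition by the exact functor $\varphi\op$.
\end{proof}

\subsection{Application: inverting a single sphere}\label{sub:sphere}

Let $G$ be a finite group and $\T=\mathcal O_G$, so that $\Fin_\T=\Fin_G$ is the category of finite $G$--sets and $\E_d=\Epi_d(G)$. For $U\in\E_d$, let $\mathbb R^U$ be the space of all real functions on the set $U$. A surjection $V\to U$ induces a linear injection $\mathbb R^U\to\mathbb R^V$. The one--point compactifications therefore form a presheaf of pointed spaces $S^{\mathrm{perm}}$ on $\E_d$. We equip $\Fun(\E_d\op,\Sp)$ with the pointwise tensor product.

\begin{thm}\label{thm:sphere}
The functor
\[
\Fun(\E_d\op,\Sp)\longrightarrow\Sp_{\E_d}\simeq\Exc_d(\Sp_G^\omega,\Sp)
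\]
induced by $\sus$ is the initial map in $\CAlg(\Prst)$ out of $\Fun(\E_d\op,\Sp)$ which sends $\Sigma^\infty S^{\mathrm{perm}}$ to an invertible object.
\end{thm}

The plan is to apply $\Gamma_d$ to the passage from $G$--spaces to $G$--spectra. The category $\PSh_\Sigma(\Fin_{G,+})$ is that of pointed $G$--spaces with the smash product \cite[\S2]{BH}. Let $\K$ be the closure of $\Fin_{G,+}$ in it under finite colimits. By \cite[App.~A]{CMNN}, the symmetric monoidal functor $\K\to\Sp_{\mathcal O_G}^\omega$ induced by $\Fin_{G,+}\to\Span(\Fin_G)$ is the usual suspension spectrum functor $\Sigma^\infty\colon\K\to\Sp_G^\omega$. Let $\rho=\mathbb R^G$ be the regular representation.

\begin{lem}\label{lem:invert}
The map $\Gamma_d(\K)\to\Gamma_d(\Sp_G^\omega)$ in $\CAlg(\Prst)$ is the universal inversion of $h(S^\rho)$.
\end{lem}

\begin{proof}
Let $\mathrm{SW}\subseteq\Sp_G^\omega$ be the full subcategory on the objects $S^{-n\rho}\otimes\Sigma^\infty X$ with $n\geq0$ and $X\in\K$. This is the equivariant Spanier--Whitehead category: it is stable, it is the sequential colimit of copies of $\K$ along $S^\rho\wedge-$, and its idempotent completion is $\Sp_G^\omega$. The cyclic permutation of $(S^\rho)^{\wedge3}$ is $G$--homotopic to the identity, as $SO(3)$ is connected. By \cite[\S\S2.1--2.2]{Rob}, it follows that $\K\to\mathrm{SW}$ is the universal inversion of $S^\rho$ in $\CAlg(\Cat)$.

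So for $\D\in\CAlg(\Prst)$, symmetric monoidal functors $F\colon\Sp_G^\omega\to\D$ correspond to symmetric monoidal functors $\K\to\D$ which invert $S^\rho$. By Construction~\ref{cons:gamma}, it remains to show that $F$ is reduced and $d$--excisive if $F\Sigma^\infty$ is.

A strongly cocartesian cube in $\mathrm{SW}$ is determined by the finitely many maps out of its initial vertex. These come from one stage of the sequential colimit, so the cube is $S^{-n\rho}\otimes\Sigma^\infty\mathcal X$ for a strongly cocartesian cube $\mathcal X$ in $\K$. Its image under $F$ is $F(S^{-n\rho})\otimes F\Sigma^\infty\mathcal X$. Hence $F|_{\mathrm{SW}}$ is reduced and $d$--excisive. Finally, $F$ is the restriction of the extension of $F|_{\mathrm{SW}}$ to $\mathrm{Ind}(\mathrm{SW})\simeq\Sp_G$, so Recollections~\ref{rec:calculus}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
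Take $Q$ to be the class of injections in $\Fin_G$, so that $Q_d=\E_d^\simeq$ consists of the isomorphisms. The functors $i$ and $p_d$ for this class and for the class of all maps give a commutative diagram in $\CAlg(\Prst)$:
\[
\begin{tikzcd}
\Gamma_d(\K)\dar&\Gamma_d^\vee(\Fin_{G,+})\lar["\simeq"']\rar["\simeq"]\dar&\Sp_{\E_d,\E_d^\simeq}\dar\\
\Gamma_d(\Sp_G^\omega)&\Gamma_d^\vee(\Span(\Fin_G))\lar["\simeq"']\rar["\simeq"]&\Sp_{\E_d}.
\end{tikzcd}
\]
The horizontal maps are equivalences by Theorems~\ref{thm:extension} and~\ref{thm:spans}.

The symmetric monoidal functor $\Fun(\E_d\op,\Sp)\to\Sp_{\E_d,\E_d^\simeq}$ induced by $\sus$ is also an equivalence. Indeed, its right adjoint, restriction to orbits, is conservative and preserves colimits. The unit is an equivalence on suspension spectra by Lemma~\ref{lem:tomdieck}, since here $\Z(Y,X)\simeq X(Y)$ for every orbit $Y$. Under this equivalence, the right vertical map is the functor in the theorem. By Lemma~\ref{lem:invert}, it is the universal inversion of $H(S^\rho)$, where $H$ is the composite
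\[
\K\xrightarrow{\ h\ }\Gamma_d(\K)\simeq\Fun(\E_d\op,\Sp).
\]

It remains to compute $H(S^\rho)$. For a pointed $G$--set or $G$--CW complex $Y$ and $U\in\E_d$, let $\Lambda(Y)(U)$ be the quotient of the space of $G$--maps $U\to Y$ by the subspace of maps which hit the base point. This defines a presheaf on $\E_d$, since precomposition with a surjection does not change the image. For $U=\coprod_jG/L_j$ we have $\Lambda(Y)(U)\cong\bigwedge_jY^{L_j}$. So $\Lambda$ commutes with the geometric realisation of pointed simplicial $G$--sets.

On $\Fin_{G,+}$, the functor $\Lambda$ is $X_+\mapsto\Pow_d(X)_+$, with the functoriality in pointed maps given by $p_d$. Thus $H\simeq\Sigma^\infty\Lambda$ on $\Fin_{G,+}$. The extension of $H$ to all pointed $G$--spaces preserves geometric realisations, by Recollections~\ref{rec:calculus}(3). Since $S^\rho$ is the realisation of the levelwise finite simplicial $G$--set $(\Delta^1/\partial\Delta^1)^{\wedge G}$, we get $H(S^\rho)\simeq\Sigma^\infty\Lambda(S^\rho)$.

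Finally, $\Lambda(S^\rho)(U)$ is the one--point compactification of the space of $G$--maps $U\to\mathbb R^G$. Evaluation at $1\in G$ identifies this space with $\mathbb R^U$, naturally in $U$. Hence $\Lambda(S^\rho)\cong S^{\mathrm{perm}}$.
\end{proof}

\end{document}
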